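\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Quantum probabilities at the cost of classical chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum probabilities can be obtained by counting classical random paths with a sign. In the exact signed-particle processes the total weight of the paths, which measures their cancellation, grows exponentially in time at a rate of order $1/\hbar$. For smooth potentials with bounded second and higher derivatives, in any dimension, we construct an exact process whose rate is at most $\Lambda+O(1/\ln(1/\hbar))$ at all times. Here $\Lambda$ is the rate at which the classical motion can stretch volumes of half the dimension of phase space. The process also generates individual detections, with no sign, at a cost that grows at the same rate. For the time sliced path integral we prove that no classical algorithm, with or without signs, has a worst case rate below $\Lambda$.
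\end{abstract}
\pacs{03.65.Ca, 03.65.Sq, 02.50.Ey, 02.70.Ss}
\maketitle

A description of quantum motion by coin tosses is useful only if the number of tosses can be controlled. Figueiredo \cite{figueiredo} rewrote the time sliced path integral for the probability as a Newtonian chain driven by a noise that carries a sign, the reality index. He concluded that quantum mechanics can be run as a Monte Carlo code, and proposed to model in this way the shot-by-shot formation of interference fringes \cite{tonomura}. The two positive kernels written there do not decay in the noise variable and cannot be normalized. The most economical repair is to use the positive and negative parts of the transition matrix, as in the signed-particle treatments of the Wigner equation \cite{sellier,shao,limkumnerd}. Its price can be seen for $V=\cos x$. A slice of length $\epsilon$ transfers multiples of $\hbar/2$ in momentum, with weights that are Bessel functions of argument $2\epsilon\sin x/\hbar$. Their moduli add up to $1+2\epsilon|\sin x|/\hbar+O(\epsilon^{2}/\hbar^{2})$, so the total weight grows at a rate of order $1/\hbar$. The rigorous estimates of Shao and Xiong \cite{shao} have rates of this order. Recently Huang, Shao and Zhang \cite{huang} showed that annihilation of particles on a mesh gives a variance bound linear in time. That bound is proportional to the number of mesh cells, and the method has a bias.

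Gaussian wave packets \cite{heller,lasser} behave better for small $\hbar$. They can be sampled at a cost insensitive to $\hbar$ \cite{xie}, but the approximation being sampled is controlled only for times of order $\ln(1/\hbar)$ \cite{swart}. Longer times can be reached by expanding the packets again at regular intervals \cite{kong}. Zhang and Pollak \cite{pollak} restored exactness through a Monte Carlo series in a correction operator, and truncated sums of coherent states have been analysed for bosonic circuits \cite{guseynov}. It is also known that the coherent state expansion of the propagator is absolutely convergent uniformly in $\hbar$ at any fixed time \cite{gosson}, which on iteration gives an unspecified exponential rate. We will use both the repeated expansion and the random treatment of the correction. Our contribution is an exact process with local rules whose rate is fixed by the classical instability, together with a proof that this rate cannot be improved.

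We ask three things of such a theory. It must be exact, it must use only local information about the potential, and its signs must cancel as little as possible. Accordingly we call a \emph{scheme of weight} $Z$ any classical randomized algorithm that returns a position $X$ and a number $w\in[-1,1]$ such that
\begin{equation}
\int F(x)\rho(x,t)\,dx=Z\,\E\left[wF(X)\right]\label{scheme}
\end{equation}
for every bounded $F$, where $\rho=|\Psi|^{2}$. The algorithm learns about the potential through \emph{evaluations}, each giving the potential and its derivatives at one chosen point and time. We write $\mathcal{N}\geq1$ for a bound on their mean number. Since $\E w=1/Z$, the weight measures the cancellation of signs, and $Z=1$ means that $X$ is a true detection. We will construct a scheme with small $\mathcal{N}$, then an approximate one with $Z=1$, and finally bound $Z\mathcal{N}$ from below for all schemes.

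Take unit masses and $x\in\mathbb{R}^{d}$, so that several particles are included. With $N$ slices of length $\epsilon\leq1$ and $t=N\epsilon$ the path integral is
\[
\Psi=U_{N}\cdots U_{1}\Psi_{0},\qquad U_{n}=e^{-i\epsilon V_{n}/\hbar}e^{i\epsilon\hbar\Delta/2},
\]
where $V_{n}(x)=V(x,n\epsilon)$ is real and of class $C^{d+2}$. We assume
\begin{equation}
\hbar\leq1,\qquad\Vert\nabla^{2}V_{n}\Vert\leq1,\qquad|\partial^{\alpha}V_{n}|\leq1\quad(3\leq|\alpha|\leq d+2),\label{smooth}
\end{equation}
with $\nabla^{2}$ the Hessian matrix. Any finite bounds take this form when the unit of time is short enough. The potential and the force may be unbounded. From now on lengths are measured in units of $\sqrt{\hbar}$. Then $U_{n}=e^{-i\epsilon W_{n}}e^{i\epsilon\Delta/2}$ with $W_{n}(x)=V_{n}(\sqrt{\hbar}x)/\hbar$. The Hessian of $W_{n}$ has norm at most one, and its derivatives of orders $3$ to $d+2$ are bounded by $\sqrt{\hbar}$. Until further notice $C$ denotes constants that depend only on $d$.

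Newton's law for this chain acts on $z=(q,p)$ as
\begin{equation}
q^{\prime}=q+\epsilon p,\qquad p^{\prime}=p-\epsilon\nabla W_{n}(q^{\prime}).\label{newton}
\end{equation}
Its Jacobian is a product of two shears, each of norm at most $e^{\operatorname{arsinh}(\epsilon/2)}\leq e^{\epsilon/2}$. So the Jacobian $S$ of a piece of trajectory of duration $\tau$ is a symplectic matrix with $\Vert S\Vert=\Vert S^{-1}\Vert\leq e^{\tau}$. Let $J(S)$ be the product of its $d$ largest singular values. This is the largest factor by which $S$ stretches a $d$-dimensional volume. Let $\Lambda\geq0$ and $C_{0}\geq1$ be such that, for every piece of every trajectory,
\begin{equation}
J(S)\leq C_{0}e^{\Lambda\tau}.\label{chaos}
\end{equation}
The choice $\Lambda=d$, $C_{0}=1$ is always allowed. The infimum of the allowed $\Lambda$ is the uniform counterpart of the sum of the positive Lyapunov exponents, and it does not involve $\hbar$.

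Our random walker consists of a point $z$, a symplectic matrix $S$ and an angle $\theta$. In terms of the $d\times d$ blocks of $S$ put $Q=S_{11}+iS_{12}$ and $P=S_{21}+iS_{22}$. We associate with the walker the normalized Gaussian
\[
g(q+y)=e^{ip\cdot y}G(y),\qquad G(y)=\pi^{-d/4}|\det Q|^{-1/2}\exp\left(i\theta+\tfrac{i}{2}\,y\cdot PQ^{-1}y\right).
\]
For $S=1$ and $\theta=0$ this is the coherent state $c_{z}(x)=\gamma(x-q)e^{ip\cdot(x-q)}$, where $\gamma(y)=\pi^{-d/4}e^{-|y|^{2}/2}$. We use the following standard facts \cite{heller,lasser}. The Wigner function of $g$ is the normal density with mean $z$ and covariance $SS^{T}/2$. The matrices $QQ^{\dagger}$ and $PP^{\dagger}$ are the diagonal blocks of $SS^{T}$, and $\operatorname{Im}PQ^{-1}=(QQ^{\dagger})^{-1}$. Finally, if $W_{n}$ is replaced by its second order Taylor polynomial at $q^{\prime}$, one slice takes $g$ exactly into the Gaussian $g^{\prime}$ of another walker. Its point is given by eqn(\ref{newton}), its matrix is $S$ multiplied on the left by the Jacobian of that map, and its angle is
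\[
\theta^{\prime}=\theta+\epsilon\left(\tfrac{1}{2}|p|^{2}-W_{n}(q^{\prime})\right)-\tfrac{1}{2}\arg\det\left(1+\epsilon PQ^{-1}\right),
\]
the argument being continued from $\epsilon=0$. We call this deterministic update a \emph{flight}. If $R(y)$ is the remainder of the Taylor polynomial at $q^{\prime}+y$, the exact slice is
\begin{equation}
(U_{n}g)(q^{\prime}+y)=g^{\prime}(q^{\prime}+y)+\epsilon\,e^{ip^{\prime}\cdot y}f(y),\qquad f(y)=\frac{e^{-i\epsilon R(y)}-1}{\epsilon}\,G^{\prime}(y).\label{split}
\end{equation}

The second term will become a rare random event. Fix a time $T$, a multiple of $\epsilon$ to be chosen below, and suppose that the matrix of $g^{\prime}$ has norm at most $\Gamma=e^{T}$. Let $r=\lfloor d/2\rfloor+1$, so that $d+1\leq2r\leq d+2$. For $|\alpha|\leq2r$ Taylor's theorem gives $|\partial^{\alpha}R|\leq C\sqrt{\hbar}(1+|y|)^{3}$. Since $\epsilon,\hbar\leq1$, it follows that
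\[
\left|\partial^{\alpha}\,\frac{e^{-i\epsilon R}-1}{\epsilon}\right|\leq C\sqrt{\hbar}\,(1+|y|)^{6r}.
\]
The spectrum of $SS^{T}$ lies in $[\Gamma^{-2},\Gamma^{2}]$. Hence $\Vert PQ^{-1}\Vert\leq\Gamma^{2}$, $\operatorname{Im}PQ^{-1}\geq\Gamma^{-2}$ and $|\det Q|\geq\Gamma^{-d}$, so that
\[
|\partial^{\alpha}G^{\prime}|\leq C\,\Gamma^{d/2+4r}(1+|y|)^{2r}e^{-|y|^{2}/2\Gamma^{2}}.
\]
Define $D(a,y)=(1-\Delta_{y})^{r}\left[\gamma(y-a)f(y)\right]$. Leibniz's rule and the inequality $(1+|y|)^{8r}\leq C\Gamma^{8r}e^{|y|^{2}/4\Gamma^{2}}$ give
\begin{equation}
|D(a,y)|\leq C\sqrt{\hbar}\,\Gamma^{d/2+12r}\,e^{-|y|^{2}/4\Gamma^{2}}e^{-|y-a|^{2}/4}.\label{Dbound}
\end{equation}
Now expand $f$ by the resolution of the identity $1=(2\pi)^{-d}\int|c_{z}\rangle\langle c_{z}|\,dz$, and integrate by parts in the scalar product. The result is
\begin{equation}
f=\frac{1}{(2\pi)^{d}}\int\frac{e^{-ib\cdot(y-a)}D(a,y)}{(1+|b|^{2})^{r}}\;c_{(a,b)}\;dy\,da\,db.\label{expand}
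\end{equation}
Let $\varpi(y,a,b)$ be the probability density proportional to $e^{-|y|^{2}/4\Gamma^{2}}e^{-|y-a|^{2}/4}(1+|b|^{2})^{-r}$. This function has integral $C\Gamma^{d}$, because $2r>d$. By eqn(\ref{Dbound}) there is a constant $C_{1}$, depending only on $d$, such that with
\begin{equation}
\nu=C_{1}\sqrt{\hbar}\,e^{\kappa T},\qquad\kappa=\tfrac{3}{2}d+12r,\label{rate}
\end{equation}
the number
\[
\zeta=\frac{e^{ip^{\prime}\cdot a-ib\cdot(y-a)}D(a,y)}{\nu\,(2\pi)^{d}(1+|b|^{2})^{r}\,\varpi(y,a,b)}
\]
always has modulus at most one. Translating $c_{(a,b)}$ by $q^{\prime}$ and multiplying by $e^{ip^{\prime}\cdot(x-q^{\prime})}$ gives $e^{ip^{\prime}\cdot a}c_{(q^{\prime}+a,p^{\prime}+b)}$. Thus eqns(\ref{split}) and (\ref{expand}) read
\[
U_{n}g=g^{\prime}+\epsilon\nu\,\E\left[\zeta\,c_{(q^{\prime}+a,\,p^{\prime}+b)}\right].
\]
A number $\zeta$ in the unit disc is the mean of $e^{i\theta}$ when $\theta=\arg\zeta\pm\arccos|\zeta|$ and a fair coin chooses the sign. We call a \emph{kick} the move that draws $(y,a,b)$ from $\varpi$, adds $(a,b)$ to the point, resets $S$ to the identity and sets $\theta$ by this coin. It needs just one more evaluation, at $q^{\prime}+y$. If each flight is followed by a kick with probability $\epsilon\nu/(1+\epsilon\nu)$, we obtain the exact identity
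\begin{equation}
U_{n}g=(1+\epsilon\nu)\,\E\left[g_{\mathrm{next}}\right].\label{step}
\end{equation}

A second kind of move keeps $\Vert S\Vert$ below $\Gamma$. Let $g$ be centred at $z$ and put $\Sigma=(1+SS^{T})/2$. The overlap of the two Wigner functions gives
\[
|\langle c_{z+h},g\rangle|=(\det\Sigma)^{-1/4}\exp\left(-\tfrac{1}{4}\,h\cdot\Sigma^{-1}h\right).
\]
The singular values of $S$ come in pairs $\varsigma_{i},\varsigma_{i}^{-1}$ with $\varsigma_{i}\geq1$. Therefore
\begin{equation}
\frac{1}{(2\pi)^{d}}\int|\langle c_{z+h},g\rangle|\,dh=2^{d}(\det\Sigma)^{1/4}=2^{d}\prod_{i=1}^{d}\left(\frac{\varsigma_{i}+\varsigma_{i}^{-1}}{2}\right)^{1/2}\leq2^{d}J(S)^{1/2}.\label{mass}
\end{equation}
Estimates of this type are known for quadratic Hamiltonians \cite{cordero}. If $S$ is the Jacobian of a piece of trajectory of duration at most $T$, the right side is at most $B=2^{d}(C_{0}e^{\Lambda T})^{1/2}$. The resolution of the identity then becomes
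\begin{equation}
g=B\,\E\left[\zeta\,c_{z+h}\right],\qquad|\zeta|\leq1.\label{renew}
\end{equation}
Here $h$ is normal with mean zero and covariance $1+SS^{T}$, and $\zeta$ is the explicit Gaussian overlap $\langle c_{z+h},g\rangle$ divided by $(2\pi)^{d}B$ and by the density of $h$. We call a \emph{renewal} the move that adds $h$ to the point, resets $S$ to the identity and turns $\zeta$ into an angle by a coin toss. It needs no evaluation.

The process is now complete. Let $\Psi_{0}=c_{z_{0}}$ and start the walker at $z_{0}$ with $S=1$ and $\theta=0$. In each slice it makes a flight and possibly a kick, and at the times $T,2T,\ldots$ it is renewed. Its matrix is always the Jacobian of a piece of trajectory of duration at most $T$, so eqns(\ref{step}) and (\ref{renew}) always apply. By linearity and induction
\begin{equation}
\Psi=A\,\E[g],\qquad A=(1+\epsilon\nu)^{N}B^{\lfloor t/T\rfloor}.\label{mean}
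\end{equation}
Other initial states are treated by drawing $z_{0}$ and $\theta$ from an absolutely convergent expansion in coherent states, which multiplies $A$ by the total modulus of the coefficients. To obtain probabilities run two independent walkers, ending in $g_{1}$ and $g_{2}$. Draw $X$ from the density $\frac{1}{2}(|g_{1}|^{2}+|g_{2}|^{2})$, and then draw the reality index $w=\pm1$ with mean
\[
\frac{2\operatorname{Re}\left[g_{1}(X)g_{2}^{\ast}(X)\right]}{|g_{1}(X)|^{2}+|g_{2}(X)|^{2}}\in[-1,1].
\]
By eqn(\ref{mean}) we have $\rho=A^{2}\,\E\operatorname{Re}[g_{1}g_{2}^{\ast}]$, which is eqn(\ref{scheme}) with $Z=A^{2}$. Moreover
\[
\ln Z\leq2\nu t+\frac{t}{T}\left(\Lambda T+\ln(4^{d}C_{0})\right).
\]
Choose for $T$ the smallest multiple of $\epsilon$ not below $1+\ln(1/\hbar)/4\kappa$. Then eqn(\ref{rate}) gives $\nu\leq C\hbar^{1/4}$, and we have proved our first result. \emph{Under eqns(\ref{smooth}) and (\ref{chaos}), and for a coherent initial state, the two walkers form an exact scheme with $w=\pm1$, at most $4N$ evaluations and weight}
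\begin{equation}
Z\leq e^{(\Lambda+\sigma)t},\qquad\sigma=C\hbar^{1/4}+\frac{\ln(4^{d}C_{0})}{1+\ln(1/\hbar)/4\kappa},\label{main}
\end{equation}
\emph{for all $t$, all $\epsilon\leq1$ and all $\hbar\leq1$.} For $V=\cos x$ the rate of order $1/\hbar$ found above is replaced by at most $1+\sigma$. If the classical stretching is uniformly subexponential, every $\Lambda>0$ is allowed and the rate can be made to vanish with $\hbar$. The probability of a negative index is $(1-1/Z)/2$. For $t<T$ it is at most $\nu t$, so negative indices disappear in the classical limit.

The limit of infinitely many slices can be treated directly. Let the potential be static, and let eqn(\ref{chaos}) refer to the continuous Newtonian flow. Since $W\geq-\mathrm{const}\,(1+|x|^{2})$, the operator $H=-\Delta/2+W$ is essentially self-adjoint on smooth functions of compact support \cite{reed}, and Gaussians belong to its domain. The continuous flight $g_{u}$ solves $i\partial_{u}g_{u}=(H-R_{u})g_{u}$, where $R_{u}$ is the Taylor remainder at its centre \cite{lasser}. Differentiating $e^{iuH}g_{u}$ gives
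\[
e^{-i\tau H}g_{0}=g_{\tau}+\int_{0}^{\tau}e^{-i(\tau-u)H}\left(-iR_{u}g_{u}\right)du,\qquad\tau\leq T.
\]
The function $f=-iRG$ obeys the estimates leading to eqn(\ref{Dbound}). Hence $-iR_{u}g_{u}$ equals $\nu$ times the mean Gaussian after a kick. We iterate the formula $n$ times, and by unitarity the remainder has norm at most $(\nu\tau)^{n}/n!$. The resulting series is $e^{\nu\tau}$ times the mean Gaussian of a walker kicked at the times of a Poisson process of rate $\nu$, a way of summing the Dyson series that goes back to Maslov and Chebotarev \cite{maslov}. Renewals are unchanged. \emph{So the Schr\"{o}dinger equation itself has an exact representation of the form of eqn(\ref{scheme}), with the weight of eqn(\ref{main}), by Newtonian trajectories with finitely many jumps.}

We return to the sliced chain and to the detections themselves. A screen records only positive counts, so a model of a shot-by-shot experiment must remove the signs. We do this by averaging independent walkers, the sparsification used for quantum circuits in Ref.~\cite{bravyi}, after moving them to a lattice on which the average is easy to sample. The distance between probability laws will be the total variation, that is, the largest difference between the probabilities they give to an event. For unit vectors $\phi,\psi$ of any $L^{2}$ space the laws $|\phi|^{2}$ and $|\psi|^{2}$ are at distance at most $\Vert\phi-\psi\Vert$, by the Cauchy--Schwarz inequality.

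Take a smooth real $\chi$ supported in $(-\pi,\pi)^{d}$ with $\sum_{j\in\mathbb{Z}^{d}}\chi(x-\pi j)^{2}=1$. By Parseval's identity the map
\[
(\mathcal{L}\Psi)_{jk}=(2\pi)^{-d/2}\int\chi(x-\pi j)\Psi(x)e^{-ik\cdot x}dx,\qquad j,k\in\mathbb{Z}^{d},
\]
is an isometry \cite{daubechies}. A nonzero square summable array $u$ defines a law for $x$ as follows. Choose $j$ with probability proportional to $\sum_{k}|u_{jk}|^{2}$, and then $x$ in the cube $\pi j+(-\pi,\pi)^{d}$ with density proportional to $|\sum_{k}u_{jk}e^{ik\cdot x}|^{2}$. For $u=\mathcal{L}\Psi$ this law is $\rho$. For any other $u$ it is within $2\Vert u-\mathcal{L}\Psi\Vert$ of $\rho$, since normalizing $u$ at most doubles its distance from a unit vector. Integration by parts gives
\[
(\mathcal{L}c_{z})_{jk}=\frac{(2\pi)^{-d/2}e^{-ip\cdot q}}{(1+|k-p|^{2})^{r}}\int e^{-i(k-p)\cdot x}(1-\Delta)^{r}\left[\chi(x-\pi j)\gamma(x-q)\right]dx.
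\]
The integrand vanishes outside the cube $j$ and is bounded by $Ce^{-|x-q|^{2}/4}$. Draw $x$ from this Gaussian, draw $j$ uniformly among the $2^{d}$ cubes containing $x$, and put $k=\lfloor p\rfloor+l$, where $l\in\mathbb{Z}^{d}$ has probability proportional to $(1+|l|^{2})^{-r}$. Exactly as for a kick we get $\mathcal{L}c_{z}=C\,\E[\zeta e_{jk}]$ with $|\zeta|\leq1$, where $e_{jk}$ is the unit array at the site $(j,k)$.

At time $t$ we therefore make one last renewal, with $T$ replaced in $B$ by the time elapsed since the previous one, and then this move to the lattice. The result is
\[
\mathcal{L}\Psi=A_{1}\,\E\left[e^{i\theta}e_{jk}\right],\qquad A_{1}^{2}\leq C\,C_{0}\,e^{(\Lambda+\sigma)t}.
\]
Let $u$ be the average of $K$ independent copies of $A_{1}e^{i\theta}e_{jk}$. Then $\E\Vert u-\mathcal{L}\Psi\Vert^{2}\leq A_{1}^{2}/K$. For $K=\lceil4A_{1}^{2}/\delta^{2}\rceil$ a point drawn from $u$ has a law within $\delta$ of $\rho$. If $u=0$ any point may be returned, because the bound $2\Vert u-\mathcal{L}\Psi\Vert$ then exceeds one.

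It remains to draw $x$ modulo $2\pi$ from the squared modulus of a trigonometric polynomial with at most $K$ terms. We proceed digit by digit, as in the semiclassical Fourier transform of Griffiths and Niu \cite{griffiths}. Let $n_{1},\ldots,n_{d}$ be powers of two and $y_{i}=n_{i}x_{i}$ modulo $2\pi$. Averaging over the points $x$ that give the same $y$ shows that $y$ has density proportional to
\begin{equation}
\sum_{\mathcal{K}}\Bigl|\sum_{k\in\mathcal{K}}u_{jk}\exp\Bigl(i\sum_{m=1}^{d}k_{m}y_{m}/n_{m}\Bigr)\Bigr|^{2},\label{digits}
\end{equation}
where $\mathcal{K}$ runs over the residue classes modulo $(n_{1},\ldots,n_{d})$. When every $n_{i}$ exceeds the spread of the occupied frequencies, each class has at most one term and $y$ is uniform. We start there and halve one $n_{i}$ at a time. The new $y_{i}$ is $y_{i}/2$ or $y_{i}/2+\pi$, with probabilities proportional to the new density at these two points. After sorting, eqn(\ref{digits}) is computed in $O(K\ln K)$ operations. When all $n_{i}=1$ we have $x$.

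Few halvings are needed. The map in eqn(\ref{newton}) has Lipschitz constant $e^{\epsilon}$. So the final $k$ of a walker differs from the momentum $p_{\mathrm{cl}}$ of the undisturbed trajectory by at most $e^{t}$ times the total length of its jumps. The mean number of jumps is at most $C(1+t)$. Given the past, the square root of the length of a jump has mean at most $Ce^{T/2}$, because $2r\geq d+1$. Hence $\E|k-p_{\mathrm{cl}}|^{1/2}\leq C(1+t)e^{(t+T)/2}$. Bounding the maximum over the walkers by the sum and using Jensen's inequality, the mean number of halvings is at most $C(t+T+\ln K)$. Count as one operation each arithmetic step on real numbers, each value of a fixed function and each draw from a fixed distribution. We have then proved our second result. \emph{Under the same hypotheses, a detection whose law is within $\delta<1$ of $\rho$ is generated, with no sign, by}
\begin{equation}
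K\leq C\,C_{0}\,\delta^{-2}e^{(\Lambda+\sigma)t}\label{shots}
\end{equation}
\emph{walkers. It takes at most $2NK$ evaluations and, on average, at most $CK[N+(t+T+\ln K)\ln K]$ operations.}

Now we ask whether some other scheme could do better. We will let the classical instability spread a packet over a diffraction grating with about $e^{\Lambda t}$ cells, and show that the speckle pattern cannot be reproduced without paying for nearly all of them. The idea is that of the lower bounds for Fourier sampling of Boolean functions, due to Aaronson and Ambainis and to Aaronson and Chen \cite{aaronson}. Here it has to be realized by a potential obeying eqns(\ref{smooth}) and (\ref{chaos}), and it has to cover schemes with signs. From now on $c$ and $C$ are positive constants that may depend on $d$, $\epsilon$, $\Lambda$ and $\hbar$, but not on $t$.

Fix $0<\lambda\leq1$ and put $\Lambda=(2d/\epsilon)\operatorname{arsinh}(\epsilon\lambda/2)$. By the bound on the shears, these are all the positive rates that eqn(\ref{smooth}) permits. Let $N_{2}=\lceil\pi/\epsilon\rceil$ and $N=N_{1}+1+N_{2}$. Start from $\Psi_{0}=\gamma$ and take
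\begin{equation}
W_{n}(x)=\left\{
\begin{array}{ll}
-\lambda^{2}|x|^{2}/2, & n\leq N_{1},\\
(\pi/2\epsilon)\sum_{j}(1-s_{j})\,\varphi(x/\ell-j),\quad & n=N_{1}+1,\\
\Omega^{2}|x|^{2}/2, & n>N_{1}+1.
\end{array}\right.\label{grating}
\end{equation}
The $s_{j}=\pm1$, $j\in\mathbb{Z}^{d}$, are unknown to the scheme. The function $\varphi$ is smooth, is supported inside $(-\frac{1}{2},\frac{1}{2})^{d}$, and equals one on this cube except on a set of volume $10^{-6}$. We fix $\ell$, independently of $t$, so large that the grating obeys eqn(\ref{smooth}) in the original variables. The number $\Omega\in[0,1]$ will not depend on the signs. One evaluation thus reveals at most one sign.

In the first stage each coordinate is mapped by the matrix
\[
\begin{pmatrix}1&\epsilon\\ \epsilon\lambda^{2}&1+\epsilon^{2}\lambda^{2}\end{pmatrix},
\]
which has positive entries and eigenvalues $e^{\pm\epsilon\Lambda/d}$. The other two stages last at most $\pi+2$. Since $J$ is submultiplicative, eqn(\ref{chaos}) holds with a $C_{0}$ that depends only on $d$, $\epsilon$ and $\Lambda$. Just before the phase of the grating is applied the state is, up to a constant phase,
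\[
\Phi(x)\,e^{i\mu|x|^{2}/2},\qquad\Phi(x)=(\pi L^{2})^{-d/4}e^{-|x|^{2}/2L^{2}}.
\]
For each coordinate $L^{2}=(SS^{T})_{11}$ and $\mu L^{2}=(SS^{T})_{12}$. Positivity of the entries gives $\mu\geq0$. It also gives, by the Perron--Frobenius theorem, that the number of illuminated cells $M=(L/\ell)^{d}$ lies between $ce^{\Lambda t}$ and $Ce^{\Lambda t}$.

The last stage is a lens. Follow the ray that leaves the grating with $(q,p)=(1,\mu)$ in one coordinate. Its final position is positive for $\Omega=0$. For $\Omega=(2/\epsilon)\sin(\pi/2N_{2})\leq1$ its positions are combinations of $\cos(n\pi/N_{2})$ and $\sin(n\pi/N_{2})$, so the final one is $-1$. We choose an intermediate $\Omega$ for which it is zero. In a quadratic potential the operators obey the classical linear map. So the final position operator is $\beta(\hat{p}-\mu\hat{x})$ with $\beta\neq0$, where $\hat{x}$ and $\hat{p}$ refer to the exit of the grating. Consequently $\xi=X/\beta$ must follow the momentum distribution $\rho_{s}$ of the state $\psi_{s}=e^{-i\epsilon W_{N_{1}+1}}\Phi$.

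We compare this state with a step function. Keep the cells with $|j|\leq CL/\ell$, and take $v_{j}$ proportional to $\Phi(\ell j)$ with $\sum v_{j}^{2}=1$. There are at most $CM$ such cells, and $v=\max v_{j}$ satisfies $c/M\leq v^{2}\leq C/M$. Let $\phi$ be the normalized indicator of the cell at the origin. If the cutoff constant and then $t$ are large, $\sum v_{j}\phi(x-\ell j)$ is within $1/200$ of $\Phi$ in norm. On the cell $j$ the grating multiplies by $s_{j}$, except on a fraction $10^{-6}$ of its volume, which adds an error of at most $2/1000$. So $\sum s_{j}v_{j}\phi(x-\ell j)$ is within $1/100$ of $\psi_{s}$, and $\rho_{s}$ is within $1/100$ of the law
\[
|\hat{\phi}(\xi)|^{2}I_{s}(\xi),\qquad I_{s}(\xi)=\Bigl|\sum_{j}s_{j}v_{j}e^{-i\ell j\cdot\xi}\Bigr|^{2},\qquad\int|\hat{\phi}|^{2}d\xi=1.
\]
Let the signs be independent and fair, and denote their average by brackets. Pairing the signs gives, for every $\xi$,
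\[
\langle I_{s}^{2}\rangle=2+\Bigl|\sum_{j}v_{j}^{2}e^{-2i\ell j\cdot\xi}\Bigr|^{2}-2\sum_{j}v_{j}^{4}\geq2-2v^{2},\qquad\langle I_{s}^{3}\rangle\leq15.
\]
Suppose that for each $s$ a scheme satisfies eqn(\ref{scheme}) with $\rho_{s}$ replaced by some probability law $\tilde{\rho}_{s}$ within $1/25$ of it. We have $I\geq\min(I,8)\geq I-I^{2}/32$. The middle function lies between $0$ and $8$, so changing the law changes its mean by at most eight times the distance. For large $t$ we obtain
\begin{equation}
Z\,\E\left[w\,(I_{s}(\xi)-1)\right]=\Bigl\langle\int I_{s}\,d\tilde{\rho}_{s}\Bigr\rangle-1\geq1-2v^{2}-\frac{15}{32}-8\left(\frac{1}{25}+\frac{1}{100}\right)\geq\frac{1}{10},\label{speckle}
\end{equation}
where $\E$ now includes the average over the signs. In words, the particle prefers the bright spots of the speckle.

A scheme that has read few cells does not know where these spots are. Let $Y_{n}(\xi)$ be the sum of $s_{j}v_{j}e^{-i\ell j\cdot\xi}$ over the first $n$ distinct retained cells that it reads, kept constant after it stops, and let $Y$ be the final sum. Given the coins of the scheme and the signs it has read, $w$ and $\xi$ are fixed, and the other signs are still independent and fair. The conditional mean of $I_{s}(\xi)-1$ is therefore $|Y(\xi)|^{2}-\sum_{\mathrm{read}}v_{j}^{2}$. Since $|w|\leq1$, eqn(\ref{speckle}) implies
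\begin{equation}
\frac{1}{10}\leq Z\left(\E\sup_{\xi}|Y(\xi)|^{2}+v^{2}\mathcal{N}\right).\label{read}
\end{equation}
For fixed $\xi$ the real and imaginary parts of $Y_{n}$ are martingales with increments bounded by $v$, however the cells are chosen. The Azuma--Hoeffding inequality \cite{azuma} says that such a martingale exceeds $a$ in modulus at step $n$ with probability at most $2e^{-a^{2}/2nv^{2}}$. Hence $|Y_{n}(\xi)|^{2}>4nv^{2}\eta$ has probability at most $4e^{-\eta}$. As a function of $\ell\xi$, each $Y_{n}$ has period $2\pi$ in every coordinate and gradient at most $CM^{3/2}$. Its supremum is thus within $v$ of its maximum on a fixed net of $CM^{2d}$ points. Take $\eta=C\ln M$ and add the probabilities over this net and over all $n\leq CM$. Outside an event of probability $M^{-2}$ we get $\sup_{\xi}|Y_{n}|^{2}\leq Cnv^{2}\ln M$ for all $n$ at once. On that event we still have $|Y|^{2}\leq(\sum v_{j})^{2}\leq CM$. It follows that
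\[
\E\sup_{\xi}|Y(\xi)|^{2}\leq C\mathcal{N}v^{2}\ln M+\frac{C}{M}\leq C\mathcal{N}\,\frac{\ln M}{M}.
\]
Inserting this in eqn(\ref{read}) proves our third result. \emph{Fix $d$, $\epsilon\leq1$ and $0<\Lambda\leq(2d/\epsilon)\operatorname{arsinh}(\epsilon/2)$. There is a $C_{0}$ such that the following holds for every $\hbar\leq1$. Any scheme that represents a probability law within $1/25$ of $\rho$, for all potentials obeying eqns(\ref{smooth}) and (\ref{chaos}), satisfies}
\begin{equation}
Z\mathcal{N}\geq c\,\frac{e^{\Lambda t}}{t}\label{lower}
\end{equation}
\emph{for all large $t$.} No restriction has been placed on the memory of the scheme or on the computations it makes between evaluations.

Taken together, eqns(\ref{main}), (\ref{shots}) and (\ref{lower}) determine the exponential cost of replacing amplitudes by coin tosses. For this class of potentials the least possible $Z\mathcal{N}$ grows at a rate between $\Lambda$ and $\Lambda+\sigma$, and $\sigma$ tends to zero with $\hbar$. The cost may be paid in cancelling signs, as the two walkers do, or in the number of trajectories behind each detection, and both choices attain the limiting rate. The rate of order $1/\hbar$ of the point particle processes therefore comes from their representation. It disappears when the particle carries an angle and the linearized flow around its own trajectory, because the noise then has to account only for the anharmonicity of the potential across a packet of width near $\sqrt{\hbar}$.

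These results have definite limits. The lower bound concerns the sliced chain and is a worst case statement, obtained with a time dependent potential and unbounded motion. For a confined system at fixed $\hbar$ a mesh method, whose cost contains a power of $1/\hbar$, can be cheaper at long enough times. The constants in $\sigma$ grow with the dimension and were not optimized, and $\sigma$ decreases only logarithmically, so practical efficiency remains to be tested. We have not treated spin, Coulomb singularities or potentials that grow faster than quadratically. It is also open whether, for a given confined system and fixed $\hbar$, the uniform rate $\Lambda$ can be replaced by a smaller one averaged over the classical trajectories.

\end{document}
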